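\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\D{\mathbb D}
\def\E{\mathcal E}\def\H{\mathcal H}\def\P{\mathcal P}
\def\O{\mathcal O}\def\K{\mathcal K}\def\th{\vartheta}
\DeclareMathOperator{\Inv}{Inv}\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\QCoh}{QCoh}

\title[Mirror symmetry as a Fourier--Mukai equivalence]{Three-Dimensional Mirror Symmetry of Flag Varieties as a Fourier--Mukai Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rim\'anyi, Smirnov, Varchenko and Zhou proved that the restriction matrix of the elliptic stable envelopes of $T^*\mathrm{Fl}_n$ is symmetric under the exchange of equivariant and K\"ahler parameters. We promote this identity of theta functions to an equivalence of categories. For every Kac--Moody root datum, the restriction matrix extends across all its poles to an isomorphism which moves the elliptic Hecke algebra through the Poincar\'e bundle and turns it into the Langlands dual algebra. It follows that the Fourier--Mukai transform lifts to a derived equivalence between the two algebras. The Cartan matrix need not be symmetrizable, and the Hecke parameters may be unequal or torsion. For $\mathrm{GL}_n$ the equivalence satisfies the relations of the modular group up to shift.
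\end{abstract}
\maketitle

\section{Introduction}

\subsection{The 3d mirror symmetry}
The elliptic stable envelopes \cite{AO} of the cotangent bundle of the full flag variety, restricted to the torus fixed points, form a matrix $A_{w,v}(z,\mu)$ indexed by permutations. Here $z$ denotes the equivariant parameters and $\mu$ the K\"ahler parameters. The main theorem of \cite{RSVZ} says that, after relabeling, transposing this matrix has the same effect as exchanging $z$ and $\mu$. Rim\'anyi and Weber \cite{RW} extended it to Langlands dual flag varieties of finite type, and Botta and Rim\'anyi \cite{BR} to bow varieties of type $A$.

These results are identities of meromorphic functions. In \cite{RSVZ}, following \cite{AO}, it is suggested that a Fourier--Mukai kernel lies behind the identity, and that it is related to Cherednik's Fourier transform \cite{Ch}. In this paper we construct such a kernel and prove that it is invertible. It acts on modules over the elliptic Hecke algebra of Ginzburg, Kapranov and Vasserot \cite{GKV}, the elliptic version of the convolution algebra of the Steinberg variety of $T^*(G/B)$.

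\subsection{The duality interface: main results}
Fix an elliptic curve $E$ and a Kac--Moody root datum with character lattice $\Lambda$ and Weyl group $W$. The equivariant and K\"ahler parameters live on dual abelian varieties
\[
\E=\Lambda^\vee\otimes E,\qquad \E'=\Lambda\otimes E .
\]
Let $\P$ be the Poincar\'e bundle on $\E\times\E'$, and let $F\colon D(\QCoh\E')\to D(\QCoh\E)$ be the Fourier--Mukai transform. The elliptic Hecke algebra $\H$ is a sheaf on $\E\times\E$ with a multiplication $m\colon\H*\H\to\H$, where $*$ is convolution. It depends on one nonzero point $\hbar_i\in E$ for each conjugacy class of simple reflections. A prime always refers to the Langlands dual datum, with the same $\hbar_i$.

\begin{Theorem}\label{main1}
There is an isomorphism of sheaves on the whole of $\E\times\E'$,
\[
\Theta\colon\ \H*\P\xrightarrow{\ \sim\ }\P*\H',
\]
which is the identity on $\P$ and is compatible with multiplication:
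\begin{equation}\label{mult}
\Theta\circ(m*1)=(1*m')\circ(\Theta*1)\circ(1*\Theta).
\end{equation}
In the rational bases indexed by $W$, the matrix of $\Theta^{-1}$ is the restriction matrix of the root datum, and the matrix of $\Theta$ is the restriction matrix of the dual datum.
\end{Theorem}

At the generic point this gives the mirror identity for every generalized Cartan matrix (Corollary~\ref{ident}). The theorem of \cite{RSVZ} is the case of $\mathrm{GL}_n$. Theorem~\ref{main1} also holds on the resonant loci, where the restriction matrices have poles or degenerate. This is what yields our main result. We write $\Res$ for the underlying sheaf of a module.

\begin{Theorem}\label{main2}
There is an equivalence of derived categories
\[
\Phi\colon\ D(\Mod\H')\xrightarrow{\ \sim\ }D(\Mod\H)
\]
with $\Res\circ\,\Phi\cong F\circ\Res$ and $\Phi(\H'*N)\cong\H*F(N)$. It identifies the subcategories of bounded complexes with $\O$-coherent cohomology, and it commutes with restriction to Levi subalgebras.
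\end{Theorem}

For $\mathrm{GL}_n$ we have $\H'=\H$. Let $\mathsf T$ be the tensor product with the line bundle of the divisor $\sum_k\{z_k=1\}$ on $E^n$. The next result is a categorical analogue of Cherednik's projective action of the modular group.

\begin{Theorem}\label{main3}
For $\mathrm{GL}_n$, on the bounded derived category of $\H$-modules,
\[
(\mathsf T\Phi)^3\cong\Phi^2,\qquad \Phi^4\cong[-2n].
\]
\end{Theorem}

In Section~\ref{four} we extend the equivalence to the algebras of type $C^\vee C$, in which a reflection carries four parameters. There $\Phi$ changes the parameters by the Askey--Wilson duality.

\subsection{Hecke algebras and $R$-matrices}
The proof rests on one relation of rank one, equation~\eqref{key} below. It can be read as the $R$-matrix relation of the flag variety or as that of its mirror. The point is that its poles in $z$ are exactly those allowed in $\H$, and its poles in $\mu$ are exactly those allowed in $\H'$.

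The $R$-operators involved go back to Shibukawa--Ueno \cite{SU} and Komori--Hikami \cite{KH}. We obtain their braid relations from the rigidity argument of \cite{AO}. Elliptic Hecke algebras of infinite Weyl groups, including the double affine ones, were developed by Rains \cite{Ra}.

Two papers are closest to ours; both concern finite root systems. Lenart, Zhao and Zhong \cite{LZZ} obtained a rational isomorphism between the Langlands dual periodic modules, which is in substance the generic fibre of $\Theta$. Zhao and Zhong \cite{ZZ} defined a Fourier--Mukai functor between the two module categories. To our knowledge that functor has not been shown to be an equivalence. We have not compared it with $\Phi$.

We treat flag varieties only, and make no claim for other mirror pairs. For infinite $W$ the restriction matrix is defined by the $R$-matrix relations, not by infinite-dimensional geometry.

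\section{Elliptic Hecke algebras}\label{hecke}

\subsection{Notations and parameters}
Let $0<|q|<1$ and $E=\C^\times/q^\Z$. Put
\[
\th(u)=(u^{1/2}-u^{-1/2})\prod_{k\ge1}(1-q^ku)(1-q^k/u),\qquad
\delta(u,v)=\frac{\th'(1)\th(uv)}{\th(u)\th(v)}.
\]
Then $\delta(u,v)=1/\log u+O(1)$ near $u=1$, and
\begin{equation}\label{delta}
\begin{gathered}
\delta(qu,v)=v^{-1}\delta(u,v),\qquad \delta(u,v)=\delta(v,u)=-\delta(1/u,1/v),\\
\delta(u,v)\delta(1/u,v)=\wp(v)-\wp(u),
\end{gathered}
\end{equation}
where $\wp$ is the Weierstrass function of $\log u$.

A root datum consists of dual lattices $\Lambda,\Lambda^\vee$ of finite rank and linearly independent families $\alpha_i\in\Lambda$, $\alpha_i^\vee\in\Lambda^\vee$ such that $\langle\alpha_i^\vee,\alpha_j\rangle$ is a generalized Cartan matrix. The Weyl group acts faithfully on both lattices. ``Root'' means real root. Put $\Inv(w)=\{\beta>0: w^{-1}\beta<0\}$.

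We use coordinates $z\in\Lambda^\vee\otimes\C^\times$ and $\mu\in\Lambda\otimes\C^\times$, and abbreviate $z_i=z^{\alpha_i}$, $\mu_i=\mu^{\alpha_i^\vee}$ in Sections~\ref{hecke} and~\ref{rmat}. An element $w\in W$ acts on functions through $z$ by $(wf)(z,\mu)=f(w^{-1}z,\mu)$. Its action through $\mu$ is written $w'$.

Sections of $\P$ are the functions with
\[
f(q^yz,\mu)=\mu^yf(z,\mu),\qquad f(z,q^x\mu)=z^xf(z,\mu)\qquad(y\in\Lambda^\vee,\ x\in\Lambda).
\]
Let $w\P$ denote the bundle whose sections are the functions $wf$. Then $w'\P=w^{-1}\P$.

Choose $\hbar_i\in\C^\times\setminus q^\Z$, equal for conjugate reflections, and extend this to a $W$-invariant function $\hbar_\beta$ on roots. Choose $\varrho\in\Lambda\otimes\C^\times$ with $\varrho^{\alpha_i^\vee}=\hbar_i$. Let $L$ be the line bundle on $\E$ whose sections satisfy $f(q^yz)=\varrho^{-y}f(z)$, and define $L'$ on $\E'$ in the same way. Put
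\[
a_\beta=\delta(z^\beta,\hbar_\beta),\qquad a'_\beta=\delta(\mu^{\beta^\vee},\hbar_\beta),\qquad c_i=\delta(\mu_i,1/z_i).
\]
Let $D_\beta$ and $Z_\beta$ be the divisors of poles and zeros of $a_\beta$ on $\E$. A subscript $i$ stands for $\alpha_i$.

The reflection $s_i$ fixes $D_i$ pointwise. Hence, for any line bundle $M$, a section $g$ of $M\otimes(s_iM)^{-1}$ with a simple pole on $D_i$ has a well-defined \emph{polar part}. It is the polar part of the function $g\,s_i(\varphi)/\varphi$, where $\varphi$ is a local generator of $M$.

Outside Section~\ref{restr}, the construction uses only the following properties.
\begin{itemize}
\item[(F1)] We have $w(a_\beta)=a_{w\beta}$. The poles of $a_\beta$ are simple and are fixed pointwise by $s_\beta$. The divisors of $a_\beta$ and $a_\gamma$ have no common component for distinct positive roots $\beta,\gamma$. The function $a_i$ is a section of $L\otimes(s_iL)^{-1}$. The same holds for $a'_\beta$.
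\item[(F2)] The function $c_i$ is a section of $\P\otimes(s_i\P)^{-1}$. Its only poles are simple poles on $D_i\times\E'$ and $\E\times D_i'$. Its polar parts there are those of $-a_i$ and $a_i'$, respectively.
\item[(F3)] $s_i(c_i)+s_i'(c_i)=0$ and $a_i\,s_i(a_i)+c_i\,s_i'(c_i)=a_i'\,s_i'(a_i')$.
\end{itemize}
They follow from \eqref{delta}. For (F2), note that $s_iz=q^{-k\alpha_i^\vee}z$ on the hypersurface $z_i=q^k$. There $s_i(\varphi)/\varphi$ equals $\hbar_i^k$ for $L$ and $\mu_i^{-k}$ for $\P$. So with $u=q^{-k}z_i$ the polar parts of $a_i$ and $c_i$ are $1/\log u$ and $-1/\log u$. The computation on $D_i'$ is the same, with the opposite sign for $c_i$.

\subsection{The algebra}
Let $\K=\C(\E)$. The operators $\tau_i=a_is_i$ act on meromorphic sections of $L$. For a reduced word $w=s_{i_1}\cdots s_{i_k}$ we have
\[
\tau_w:=\tau_{i_1}\cdots\tau_{i_k}=\Big(\prod_{\beta\in\Inv(w)}a_\beta\Big)w .
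\]
The algebra $\D=\bigoplus_w\K\tau_w$ is therefore presented over $\K$ by the braid relations and
\begin{equation}\label{rel}
\tau_if=s_i(f)\tau_i,\qquad \tau_i^2=a_i\,s_i(a_i).
\end{equation}

Write an element of $\D$ as $\sum f_ww$, with $f_w$ a rational section of $L\otimes(wL)^{-1}$. We regard $f_ww$ as living on the graph $\Gamma_w=\{(z,w^{-1}z)\}$. This makes $\D$ a quasi-coherent sheaf on $\E\times\E$. The \emph{elliptic Hecke algebra} $\H\subset\D$ is the subsheaf defined by the conditions:
\begin{itemize}
\item[(H1)] $f_w$ has at most simple poles on the $D_\beta$, $\beta>0$, and no other poles;
\item[(H2)] $f_w$ vanishes on the divisor $Z_\beta$ for every $\beta\in\Inv(w)$;
\item[(H3)] the polar parts of $f_w$ and $f_{s_\beta w}$ on $D_\beta$ add up to zero.
\end{itemize}
Over an open set, the conditions are imposed along those divisors of $\Gamma_w$ which meet it. This is the algebra of \cite{GKV,Ra}, conjugated by $L$. The conjugation does not change the category of modules.

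We use the calculus of sheaf bimodules \cite{AV}. Thus $\mathcal B*N=\pr_{1*}(\mathcal B\otimes\pr_2^*N)$, and likewise for the convolution of two kernels. For $\mathcal B_1,\mathcal B_2\subset\D$, the product $\mathcal B_1\mathcal B_2$ is the image of $\mathcal B_1*\mathcal B_2$ in $\D$.

Let $\H_{\le w}$ be the part of $\H$ supported on the graphs $\Gamma_v$ with $v\le w$, and put $\H_i=\H_{\le s_i}$. Away from $D_i$ we have $\H_i=\O_{\Gamma_1}\oplus\O_{\Gamma_{s_i}}\tau_i$. Near $D_i$ it is generated by $1$ and $\tau_i-\zeta$, where $\zeta$ is a rational function with the polar part of $a_i$.

The following lemma is standard \cite{GKV,Ra}. We include the proof.

\begin{Lemma}\label{pbw}
For a reduced word of $w$ we have $\H_{\le w}=\H_{i_1}\cdots\H_{i_k}$. The sheaf $\H$ is closed under multiplication. Listing $W$ by increasing length gives an exhaustive filtration of $\H$ with quotients $\O_{\Gamma_w}\tau_w$.
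\end{Lemma}

\begin{proof}
We first show that $\H_i\H\subset\H$. This is checked along one prime divisor at a time, so we may trivialize $L$ at the finitely many points involved. Put $s=s_i$. The product of $f+gs\in\H_i$ and $\sum f_ww\in\H$ has coefficients
\[
\tilde f_w=ff_w+g\,s(f_{sw}).
\]
For a positive root $\beta\ne\alpha_i$, the functions $f,g$ are regular along $D_\beta$ and $Z_\beta$. Moreover $s\beta>0$, and $\beta\in\Inv(w)$ if and only if $s\beta\in\Inv(sw)$. So the conditions for $\beta$ are inherited.

If $\alpha_i\in\Inv(w)$, then both $f_w$ and $g$ vanish on $Z_i$, and hence so does $\tilde f_w$. Along $D_i$ the functions $f+g$ and $h=f_w+f_{sw}$ are regular. So is $f_w+s(f_w)$, since $s$ reverses the sign of a simple pole. Therefore
\[
\tilde f_w=(f+g)f_w+g\big(s(h)-f_w-s(f_w)\big)
\]
has at most a simple pole, and $\tilde f_w+\tilde f_{sw}=(f+g)h+g(s(h)-h)$ is regular.

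It follows that $\H_{i_1}\cdots\H_{i_k}\subset\H_{\le w}$. The $w$-components of this product fill $\O\tau_w$. Conversely, let $w$ have maximal length in the support of a section of $\H$. For a positive root $\beta\notin\Inv(w)$ the element $s_\beta w$ is longer than $w$, so (H3) shows that $f_w$ has no pole on $D_\beta$. With (H1) and (H2) this gives $f_ww\in\O\tau_w$. The product for $w$ contains a product for each $v\le w$, so all assertions follow by induction on length.
\end{proof}

The anti-automorphism of $\D$ fixing $\K$ and every $\tau_i$ preserves each $\H_i$, after the two factors of $\E\times\E$ are exchanged. Hence it preserves $\H$. We use it to turn left actions into right actions.

An $\H$-module is a quasi-coherent sheaf $N$ on $\E$ with an associative unital action $\H*N\to N$. By Lemma~\ref{pbw} the functor $\H*-$ is exact. Thus $\Mod\H$ is a Grothendieck category, and the exact functor $\Res$ has the exact left adjoint $\H*-$.

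\section{$R$-matrices and the duality interface}\label{rmat}

\subsection{Dual $R$-matrix relations}
Let $\mathcal R$ be the crossed product of the field of all meromorphic functions of $(z,\mu)$ with $W$, acting through $z$. Let $\mathcal Rp$ be a free module with one generator $p$. The automorphisms $w'$ act on $\mathcal R$ through the coefficients. Define operators $\tau_i'$ on $\mathcal Rp$ by
\begin{equation}\label{key}
\tau_i'\,p=\tau_i\,p+c_i\,p,\qquad \tau_i'(hp)=s_i'(h)\,\tau_i'p\quad(h\in\mathcal R).
\end{equation}
They commute with $\D$, and $\tau_i'f=s_i'(f)\tau_i'$ for every function $f$.

Let $\P_\eta$ be the space of rational sections of $\P$. By (F2), the subspace
\[
\mathcal M_\eta=\bigoplus_w\tau_w\P_\eta\,p
\]
is stable under each $\tau_i'$. We regard it as a constant sheaf on $\E\times\E'$. By Lemma~\ref{pbw}, $\H*\P$ embeds in $\mathcal M_\eta$. Its image $\H\P$ is filtered with quotients $w\P$. Using $\tau_i'$ in place of $\tau_i$ we also get subsheaves $\H_i'\P\subset\mathcal M_\eta$.

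\begin{Lemma}\label{rankone}
$\H_i'\P=\H_i\P$.
\end{Lemma}

\begin{proof}
Both sheaves are locally free of rank two, with the same generic fibre. So it suffices to compare them at the generic point of each prime divisor. We have
\[
\begin{aligned}
\H_i\P&=\P p\oplus(s_i\P)\,\tau_ip&&\text{away from }D_i\times\E',\\
\H_i'\P&=\P p\oplus(s_i\P)\,\tau_i'p&&\text{away from }\E\times D_i'.
\end{aligned}
\]
Away from both divisors $c_i$ is regular, and the two sheaves agree by \eqref{key}.

Along a component of $D_i\times\E'$, let $\varphi$ generate $\P$. Then $\H_i\P$ is spanned by $\varphi p$ and
\[
(\tau_i-\zeta)\varphi p=s_i(\varphi)\,\tau_i'p-\Big(c_i\frac{s_i(\varphi)}{\varphi}+\zeta\Big)\varphi p .
\]
The bracket is regular by (F2), so this span is $\H_i'\P$. Along a component of $\E\times D_i'$ we use instead
\[
(\tau_i'-\zeta')\varphi p=s_i'(\varphi)\,\tau_ip+\Big(c_i\frac{s_i'(\varphi)}{\varphi}-\zeta'\Big)\varphi p .\qedhere
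\]
\end{proof}

\begin{Proposition}\label{action}
The operators $\tau_i'$ define an action of $\D'$ commuting with $\D$.
\end{Proposition}

\begin{proof}
By \eqref{key} it suffices to check the quadratic and braid relations on $p$. By (F3),
\[
(\tau_i')^2p=\big(\tau_i+s_i'(c_i)\big)(\tau_i+c_i)p=a_i'\,s_i'(a_i')\,p .
\]

For the braid relations we work over the generic point of $\E'$, that is, on the abelian variety $\E$ over the field $\C(\E')$. There $\tau_i'\P\subset\H_i\P$ by Lemma~\ref{rankone}. The operators $\tau_i'$ commute with $\D$. Hence a reduced word for $w$ gives a morphism
\[
w^{-1}\P=w'\P\longrightarrow\H_{i_k}\cdots\H_{i_1}\P=\H_{\le w^{-1}}\P,\qquad
w'(\varphi)\longmapsto\tau'_{i_1}\cdots\tau'_{i_k}(\varphi p).
\]
Its top component does not depend on the word, because
\begin{equation}\label{tri}
\tau'_{i_1}\cdots\tau'_{i_k}\,p=\tau_{w^{-1}}p+\sum_{v<w^{-1}}(\cdots)\,\tau_vp .
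\end{equation}
If two reduced words gave different morphisms, the highest nonzero component of the difference would be a nonzero map $w^{-1}\P\to v\P$ with $v\ne w^{-1}$. These line bundles are algebraically trivial. They are not isomorphic, since $W$ acts faithfully on $\E'$. So there is no such map.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}
By \eqref{tri} we also have $\mathcal M_\eta=\bigoplus_w\tau'_w\P_\eta\,p$. Turn the action of $\D'$ into a right action. Then $\P*\H'$ embeds in $\mathcal M_\eta$, with image $\H'\P$. Since the two actions commute, Lemma~\ref{rankone} gives
\[
\H'_{i_1}\cdots\H'_{i_k}\P=\H_{i_k}\cdots\H_{i_1}\P .
\]
By Lemma~\ref{pbw} we conclude that $\H'\P=\H\P$. This sheaf is our duality interface, and $\Theta$ is the composite $\H*\P\cong\H\P=\H'\P\cong\P*\H'$.

The sheaf $\P*\H'$ is torsion free, so \eqref{mult} may be checked at the generic point. Let $h_1,h_2\in\D$ and $\varphi\in\P_\eta$. Write $h_2\varphi=\sum_j\varphi_jk_j$ and $h_1\varphi_j=\sum_l\varphi_{jl}k_{jl}$, with $\varphi_j,\varphi_{jl}\in\P_\eta$ and $k_j,k_{jl}\in\D'$ acting on the right. Then $h_1h_2\varphi=\sum\varphi_{jl}k_{jl}k_j$, because the actions commute. This is \eqref{mult}. The matrices of $\Theta$ and $\Theta^{-1}$ are identified in the next subsection.\qed

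\subsection{Restriction matrices}\label{restr}
By Proposition~\ref{action}, the operators $\sigma_i=(a_i')^{-1}\tau_i'$ generate an action $w\mapsto\sigma_w$ of $W$. Both $\{vp\}$ and $\{\sigma_wp\}$ are bases of $\mathcal Rp$. The matrix of $\Theta^{-1}$ in these bases is defined by
\begin{equation}\label{defA}
\sigma_{w^{-1}}\,p=\sum_{v\le w}A_{w,v}(z,\mu)\,vp .
\end{equation}
Put $\nu=\mu^{w^{-1}\alpha_i^\vee}$ and $\xi=z^{-v\alpha_i}$. Expanding $\sigma_{w^{-1}}\sigma_ip$ and $\sigma_i\sigma_{w^{-1}}p$ by \eqref{key} gives, respectively,
\begin{align}
\delta(\nu,\hbar_i)A_{s_iw,v}&=\delta(\nu,1/z_i)A_{w,v}+\delta(z_i,\hbar_i)\,s_i(A_{w,s_iv}),\label{R}\\
\delta(\mu_i,\hbar_i)A_{ws_i,v}&=\delta(\mu_i,\xi)\,s_i'(A_{w,v})+\delta(\xi,\hbar_i)\,s_i'(A_{w,vs_i}).\label{BS}
\end{align}
Either relation determines $A$ from its first row, which is $A_{1,1}=1$ and $A_{1,v}=0$ for $v\ne1$.

For $\mathrm{GL}_n$, take $z^{\alpha_k}$ and $\mu^{\alpha_k^\vee}$ to be the ratios denoted by $z_k/z_{k+1}$ and $\mu_{k+1}/\mu_k$ in \cite{RSVZ}. Then \eqref{R} is the $R$-matrix relation of \cite[Section~3.3]{RSVZ}. The matrix of that paper is $(-1)^{\ell(v)}A_{w,v}$ times its $(\mathrm{id},\mathrm{id})$ entry; the sign arises because that entry is antisymmetric in $z$. For any finite type and equal parameters, \eqref{BS} is the Bott--Samelson recursion of \cite{RW}. So $A_{w,v}$ is the local elliptic class of that paper, up to a factor depending on $w$ and $\mu$. We therefore call $A$ the restriction matrix for every root datum.

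Since $-c_i=\delta(z_i,1/\mu_i)$, relation \eqref{key} keeps its form when the root datum is replaced by its dual. Hence the matrix of $\Theta$ is the dual restriction matrix $A'(\mu,z)$. Explicitly, $\big(A_{w,v}(z,\mu)\big)$ and $\big(A'_{w^{-1},v^{-1}}(\mu,z)\big)$ are inverse matrices.

The transposed form of the symmetry uses the opposite chamber. Its restriction matrix $B$ is defined by $B_{1,1}=1$, $B_{w,1}=0$ for $w\ne1$, and
\begin{equation}\label{opp}
\delta(1/\nu,\hbar_i)B_{s_iw,v}=\delta(1/\nu,z_i)B_{w,v}+\delta(z_i,\hbar_i)\,s_i(B_{w,s_iv}).
\end{equation}
There is at most one solution, by induction on $\ell(v)$. For finite $W$, relation \eqref{R} and the formula $A_{w_0,w_0}=\prod_{\beta>0}a_\beta/a'_\beta$ show that
\[
B_{w,v}=w_0\big(A_{w_0w,w_0v}/A_{w_0,w_0}\big).
\]

\begin{Corollary}\label{ident}
The matrix $B$ exists for every root datum, and
\[
A_{w,v}(z,\mu)=(-1)^{\ell(w)+\ell(v)}\,B'_{v^{-1},w^{-1}}(\mu^{-1},z).
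\]
\end{Corollary}

\begin{proof}
Applying $s_i'$ to \eqref{BS} gives
\[
\delta(\xi,\hbar_i)A_{w,vs_i}=-\delta(\xi,1/\mu_i)A_{w,v}+\delta(1/\mu_i,\hbar_i)\,s_i'(A_{ws_i,v}).
\]
Define $B'$ by the formula in the statement. The last equation is then \eqref{opp} for the dual datum, with equivariant parameter $\mu^{-1}$ and K\"ahler parameter $z$. The initial conditions agree. Exchanging the two root data gives the existence of $B$.
\end{proof}

For $\mathrm{GL}_n$ this is the main identity of \cite{RSVZ}, divided by its $(\mathrm{id},\mathrm{id})$ case.

\section{The Fourier--Mukai equivalence}

\subsection{Proof of Theorem~\ref{main2}}
Let $F^0(N)=\pr_{1*}(\P\otimes\pr_2^*N)$. An injective quasi-coherent sheaf on $\E'$ is a direct sum of direct images from affine schemes, so the higher direct images of $\P\otimes\pr_2^*N$ vanish for it. Hence $F$ is the derived functor of $F^0$. By Mukai's theorem \cite[Theorem~2.2]{Mu}, $F$ is an equivalence and identifies the bounded coherent subcategories.

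The sheaves $\H$ and $\H'$ are unions of coherent sheaves which are finite and flat over both factors. Base change, the projection formula and $\Theta$ therefore give natural isomorphisms
\begin{equation}\label{inter}
\H*F^0(N)\cong(\H*\P)*N\cong(\P*\H')*N\cong F^0(\H'*N).
\end{equation}
For an $\H'$-module $N$, compose \eqref{inter} with $F^0$ applied to the action map. By Theorem~\ref{main1} this makes $F^0(N)$ an $\H$-module. We obtain a left exact functor
\[
\Phi^0\colon\Mod\H'\to\Mod\H .
\]
By \eqref{mult}, the isomorphism \eqref{inter} identifies $\Phi^0(\H'*N)$ with the induced module $\H*F^0(N)$.

Let $\Phi$ be the right derived functor of $\Phi^0$. The functor $\Res$ preserves injectives, since its left adjoint is exact. The functor $F^0$ has finite cohomological dimension. So $\Phi$ may be computed, even on unbounded complexes, by resolutions whose terms are $F^0$-acyclic as sheaves. In particular $\Res\circ\,\Phi\cong F\circ\Res$.

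If $N$ is an injective sheaf, then $\H'*N$ is a union of iterated extensions of $W$-translates of $N$, by Lemma~\ref{pbw}. It is therefore acyclic. Hence $\Phi(\H'*G)\cong\H*F(G)$ for every complex of sheaves $G$.

For such a $G$ and a complex $N$ of $\H'$-modules, the map
\[
\Hom(\H'*G,N)\longrightarrow\Hom\big(\Phi(\H'*G),\Phi N\big)
\]
becomes, by adjunction, the map
\[
\Hom(G,\Res N)\longrightarrow\Hom(FG,F\Res N)
\]
induced by $F$. Here we use that $\Theta$ is the identity on $\P$. So it is bijective.

The functor $\Res$ is conservative and preserves direct sums. Thus $\Phi$ preserves direct sums, and the objects $\H'*G$ with $G$ perfect are compact generators of $D(\Mod\H')$. It follows that $\Phi$ is fully faithful. Its essential image is a localizing subcategory containing every $\H*F(G)$, and these generate $D(\Mod\H)$. Hence $\Phi$ is an equivalence.

The statement on bounded coherent complexes follows from $\Res\circ\,\Phi\cong F\circ\Res$. Finally, for a subset $J$ of the simple roots, $\Theta$ restricts to the isomorphism for the subalgebras generated by the $\H_j$ and the $\H'_j$, $j\in J$. The same acyclic resolutions compute both functors, so $\Phi$ commutes with restriction.\qed

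\subsection{Examples}
A vector bundle on $\E$ is \emph{homogeneous} if it is an iterated extension of algebraically trivial line bundles. The functor $F$ identifies sheaves of finite length with homogeneous bundles \cite[Example~3.2]{Mu}. This gives the following.

\begin{Corollary}
The abelian category of finite-dimensional $\H'$-modules is equivalent to the category of $\H$-modules whose underlying sheaf is a homogeneous vector bundle.
\end{Corollary}

For finite $W$, the principal series module $\H'*\C_\mu$ goes to the bundle $\H*\P_\mu$ of rank $|W|$. This holds for every $\mu$, including those where the restriction matrix has a pole. So the degenerations of this bundle at resonant K\"ahler parameters are exactly those of the principal series of the dual Hecke algebra.

The defining module $L$ equals $\P_\mu$ at $\mu=\varrho^{-1}$. It is therefore the transform of a one-dimensional module. Indeed, setting $\tau_i'p=0$ and $\mu_i=\hbar_i^{-1}$ in \eqref{key} gives $\tau_ip=a_ip$.

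\subsection{Proof of Theorem~\ref{main3}}
The line bundle defining $\mathsf T$ is pulled back from $S^nE$. It thus has local $W$-invariant trivializations, and $\mathsf T$ acts on $\Mod\H$.

Let $F_+$ be the transform whose kernel has the section $\prod_k\delta(z_k,\mu_k)$. Mukai's relations for a principal polarization \cite[Theorem~3.13]{Mu} are
\[
F_+^2\cong(-1)^*[-n],\qquad(\mathsf TF_+)^3\cong[-n].
\]
With our convention $F=F_+\circ(-1)^*$, so $(\mathsf TF)^3\cong F^2$ and $F^4\cong[-2n]$. Hence each of $\Psi=\Phi^{-2}(\mathsf T\Phi)^3$ and $\Psi=\Phi^4[2n]$ satisfies $\Res\circ\,\Psi\cong\Res$. We show that this forces $\Psi\cong\mathrm{id}$.

The functor $\Psi$ is $t$-exact. On $\Mod\H$ it preserves underlying sheaves, so it is restriction along an endomorphism $e$ of the monad $\H*-$. On the constant sheaf $\K$, the map $e$ is a $\K$-bilinear algebra endomorphism of $\D$. Thus $e(\tau_i)=k_i\tau_i$ for some $k_i\in\K$.

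By naturality, $e$ preserves $\H*\O\subset\D$, and therefore $\H_i*\O$. On the quotient $\O\tau_i$ this shows that $k_i$ is regular, hence constant. Since $e(1)=1$, condition (H3) gives $k_i=1$. So $e$ is the identity on $\D$, and hence on $\H*M$ for every line bundle $M$. Every quasi-coherent sheaf is a quotient of a sum of line bundles, so $e=\mathrm{id}$.

All our functors come from dg functors. A $t$-exact functor of this kind is determined on the bounded below derived category by its restriction to the heart \cite[Theorem~1.3.3.2, dualized]{Lu}. Therefore $\Psi\cong\mathrm{id}$.\qed

\section{Reflections with four parameters}\label{four}

Suppose that $\alpha_i\in2\Lambda$ or $\alpha_i^\vee\in2\Lambda^\vee$. Let $\varepsilon$ and $\varepsilon^\vee$ be the primitive vectors on the rays of $\alpha_i$ and $\alpha_i^\vee$, so that $\langle\varepsilon^\vee,\varepsilon\rangle=1$. The reflection $s_i$ inverts $u=z^\varepsilon$, and $s_i'$ inverts $v=\mu^{\varepsilon^\vee}$. No other simple reflection is conjugate to $s_i$.

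Such a reflection can carry four parameters $t_1,\dots,t_4\in\C^\times$, as in \cite{Ra}. Fix their logarithms, and define the Askey--Wilson dual parameters
\[
t_1'=(t_1t_2t_3t_4)^{1/2},\qquad t_r'=t_1t_r/t_1'\quad(r=2,3,4).
\]
Replace $a_i$ and $a_i'$ by
\[
a_i=\frac{\prod_r\th(t_ru)}{\th(u^2)},\qquad a_i'=\frac{\prod_r\th(t_r'v)}{\th(v^2)},
\]
and extend them to the $W$-orbit of $\alpha_i$ by covariance. Choose $L$ with $\varrho^{\varepsilon^\vee}=t_1'$, and $L'$ with $(\varrho')^{\varepsilon}=t_1$. We may do this for any set of such indices $i$.

\begin{Theorem}
For all values of these parameters there is an isomorphism $\Theta\colon\H*\P\to\P*\H'$ which is the identity on $\P$ and satisfies \eqref{mult}. Theorem~\ref{main2} holds as well.
\end{Theorem}

\begin{proof}
Property (F1) is clear, so we need a function $c_i$ satisfying (F2) and (F3). Its form is suggested by Stokman's connection coefficients \cite{St}. Put $\kappa=t_1'/t_2$ and
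\[
\pi=\frac{\th(\kappa uv)}{\th(u/t_2)\th(v/t_2')},\qquad
c_i=a_i'\,\frac{s_i'(\pi)}{\pi}-a_i\,\frac{s_i(\pi)}{\pi}.
\]
We have $\pi(qu,v)=(t_1'v)^{-1}\pi$ and $\pi(u,qv)=(t_1u)^{-1}\pi$. Hence $c_i$ is a section of $\P\otimes(s_i\P)^{-1}$. Explicitly,
\[
\begin{aligned}
\th(\kappa uv)\,c_i={}&\th(t_1u)\th(u/t_2)\th(t_3u)\th(t_4u)\frac{\th(\kappa v/u)}{\th(u^2)}\\
&-\th(t_1'v)\th(v/t_2')\th(t_3'v)\th(t_4'v)\frac{\th(\kappa u/v)}{\th(v^2)}.
\end{aligned}
\]
When $\kappa uv=1$, the arguments $t_1'v$, $v/t_2'$, $t_3'v$, $t_4'v$ are the inverses of $u/t_2$, $t_1u$, $t_4u$, $t_3u$, and the right side vanishes. So $c_i$ has only simple poles, on $u^2\in q^\Z$ and $v^2\in q^\Z$.

Assume for the moment that the $t_r$ are generic. On $u^2=q^k$, for a local generator $\varphi$ of $\P$, we have $s_i(\pi\varphi)/(\pi\varphi)=(t_1')^k$. This is also the value for a generator of $L$. So the polar part of $c_i$ there is that of $-a_i$. In the same way its polar part on $v^2=q^k$ is that of $a_i'$. This proves (F2).

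The polar parts of $s_i(c_i)$ and $s_i'(c_i)$ on $D_i$ are opposite. For generic $\mu$, their sum is therefore a holomorphic section of a nontrivial, algebraically trivial bundle on $\E$. So it is zero.

By definition the function $\pi$ satisfies $a_i's_i'(\pi)=a_is_i(\pi)+c_i\pi$. Applying the operator $a_i's_i'$ once more gives
\[
a_i'\,s_i'(a_i')\,\pi=\big(a_i\,s_i(a_i)+c_i\,s_i'(c_i)\big)\pi .
\]
This proves (F3). The equalities in (F2) and (F3) extend to all $t_r$ by continuity. The proofs of Theorems~\ref{main1} and~\ref{main2} now apply without change.
\end{proof}

\end{document}
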